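\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\rh}{R\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\muhom}{\mu hom}
\newcommand{\hc}{{\widehat{\chi}}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{es}[teo]{Example}

\title{Multi-microlocal operators and the tangent groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of N.~Honda and L.~Prelli that
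multi-microlocal operators, tempered or not, act on the functor $\muhom_\hc$.
We also reprove their theorem which recovers multi-microlocalization from this
functor. The action comes from convolution on a tangent groupoid with several
parameters, and the construction shows that it is associative and unital.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The action of microlocal operators on microfunctions goes back to M.~Sato,
T.~Kawai and M.~Kashiwara \cite{SKK}. M.~Kashiwara and P.~Schapira \cite{KS90}
derived it from a composition law for the functor $\muhom$. Tempered versions,
in the language of subanalytic sheaves, are given by L.~Prelli \cite{Pr13} and
S.~Guillermou \cite{Gu08}.

Microlocalization along several submanifolds was studied by J.-M.~Delort
\cite{De96} and K.~Takeuchi \cite{Ta96}, and a general theory is built in
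\cite{HP13} and \cite{HPY}. Within it, N.~Honda and L.~Prelli \cite{HP} defined
a functor $\muhom_\hc$. They proved that it recovers multi-microlocalization
(\cite[Theorem 2.21]{HP}) and that multi-microlocal operators act on it and can
be composed (\cite[Theorem 3.8, Corollary 3.9]{HP}). R.~Sakamoto \cite{Sa24}
later computed its stalks. The proof of the action in \cite{HP}, the only one
we know, first transfers the calculus of \cite[\S 4.4]{KS90} to families of
submanifolds, starting from general direct and inverse image theorems for
multi-specialization. It then cuts the kernels down to proper neighborhoods of
the diagonal with contractible fibers.

The purpose of this paper is to prove the same results without that calculus
and without cut-offs; see Theorems \ref{thm:comparison} and \ref{thm:action}.
The operators are attached to submersions $\varpi_k:X\to S_k$, and together
these embed $X$ in $S=S_1\times\dots\times S_\ell$. We show that the operators
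and the objects on which they act are values of one functor $\mu_S$,
microlocalization along the diagonal of $S\times S$. The deformation defining
$\mu_S$ is a groupoid. Composition of kernels on its general fiber extends
uniquely to the whole groupoid. On the zero fiber it becomes convolution, which
the Fourier--Sato transform turns into the tensor product. This gives the
action, and the uniqueness gives associativity. We need base change only for
closed embeddings and submersions. No result of \cite{HP} is used, nor is the
compatibility condition imposed there on the $\varpi_k$.

The tangent groupoid is due to A.~Connes \cite[II.5]{Co94}. Composing
pseudodifferential operators by convolution on it is a known idea, see
C.~Debord and G.~Skandalis \cite{DS14} and, for several parameters, O.~Mohsen
\cite{Mo26}. For $\ell=1$, Proposition \ref{prop:product} is a form of the
composition law of \cite[\S 4.4]{KS90}. Lemma \ref{lem:base} contains the
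elementary cases of the functorial properties of specialization in
\cite[\S 4.2]{KS90}. Our proof of Theorem \ref{thm:comparison} follows the idea
of \cite{HP}, with one explicit correspondence in place of three successive
changes of family. The theorem on redundant indices, \cite[Theorem 3.3]{HP},
plays no role in these results and is not discussed.

Section \ref{sec:def} contains the two lemmas on deformations that we need. In
Section \ref{sec:muhom} we introduce the groupoid, compose kernels, and compare
$\muhom_\hc$ with $\mu_\chi$. Section \ref{sec:op} treats the operators and
their action.

\section{Deformations}\label{sec:def}

Manifolds and maps are real analytic. We write $D^b(Y)$ for either
$D^b(\CC_Y)$ or $D^b(\CC_{Y_{sa}})$. All statements and proofs apply to both
settings, so we omit the superscript $sa$. In the subanalytic setting $f_!$
means $f_{!!}$. We use freely the adjunctions between the six operations, base
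change, the projection formula, and the formula
$f^!\simeq f^{-1}\otimes\omega_f$ for a submersion $f$, where $\omega_f$ is the
relative dualizing complex (see \cite{KS90} and \cite{Pr08}).

\subsection{Specialization on a deformation}

\begin{df}
A \emph{deformation} of a manifold $Y$ is a manifold $D$ with a map $p:D\to Y$
and a submersion $t:D\to\RR^\ell$, such that $(p,t)$ is an open embedding of
$\Omega=\{t_1>0,\dots,t_\ell>0\}$ in $Y\times\RR^\ell$. Its zero fiber is
$D_0=\{t=0\}$. For $H\in D^b(Y)$ we set
\[
\Psi H=R\Gamma_\Omega\, p^{-1}H,\qquad \nu_DH=(\Psi H)|_{D_0}.
\]
A \emph{morphism} over $\pi:Y\to Y'$ is a map $r:D\to D'$ with
$p'r=\pi p$ and $t'r=t$. Its restriction to the zero fibers is denoted by $r_0$.
\end{df}

The words ``over $\Omega$'' mean after applying the functor $(\cdot)_\Omega$.

\begin{lem}\label{lem:base}
\begin{itemize}
\item[(i)] $\Psi H$ agrees with $p^{-1}H$ over $\Omega$. For $C\in D^b(D)$, a
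morphism from $C$ to $p^{-1}H$ given over $\Omega$ extends uniquely to a
morphism $C\to\Psi H$.
\item[(ii)] If $r$ and $\pi$ are submersions, then
$\Psi\pi^!H\simeq r^!\Psi H$ and $\nu_D\pi^!H\simeq r_0^!\nu_{D'}H$.
\item[(iii)] If $r$ and $\pi$ are closed embeddings and
$r(\Omega)=\Omega'\cap p'^{-1}(\pi Y)$, then $\Psi\pi_*H\simeq r_*\Psi H$ and
$\nu_{D'}\pi_*H\simeq r_{0*}\nu_DH$.
\end{itemize}
\end{lem}

\begin{proof}
The functor $R\Gamma_\Omega$ is right adjoint to $(\cdot)_\Omega$, changes
nothing over $\Omega$, and depends only on its argument over $\Omega$. This
gives (i).

In (ii), $r$ coincides with $\pi\times\id$ on $\Omega$, so that
$\omega_r\simeq p^{-1}\omega_\pi$ there. Hence
$p^{-1}\pi^!H\simeq r^!p'^{-1}H$ over $\Omega$. In (iii), the hypothesis gives
$p'^{-1}\pi_*H\simeq r_*p^{-1}H$ over $\Omega'$. Now $r^!$ and $r_*$ commute
with $R\Gamma_\Omega$. They also commute with restriction to $t=0$, because $r$
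is a submersion in the first case and a closed embedding in the second.
\end{proof}

By (ii), $\nu_D$ does not change if $D$ is replaced by an open neighborhood of
$D_0$. We make such replacements without comment.

\subsection{The Fourier--Sato transform}

Let $E=E_1\oplus\dots\oplus E_\ell$ be a vector bundle over $Z$, and let
$q_1,q_2$ be the projections of $E\times_ZE^*$. For $H\in D^b(E)$ set
\[
H^\wedge=Rq_{2!}\big((q_1^{-1}H)_P\big),\qquad
P=\{\langle v_k,\xi_k\rangle\le0\ \text{ for all }k\}.
\]
When $H$ is multi-conic, that is, conic in each summand, this is the composite
of the partial Fourier--Sato transforms used in \cite[\S 2.1]{HPY}. We use the
formula for arbitrary $H$. We also write $H*H'=R\sigma_!(H\boxtimes_ZH')$, where
$\sigma:E\oplus E\to E$ is the sum.

We recall three standard facts, in which $u=\bigoplus u_k$ is a linear map of
bundles.
\begin{itemize}
\item[(F1)] The transform commutes with inverse images of the base and with
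direct images by closed embeddings of the base. If $u$ is injective, then
$(u_*H)^\wedge\simeq{}^tu^{-1}H^\wedge$.
\item[(F2)] If $u$ is surjective and $H$ is multi-conic, then
$(u^!H)^\wedge\simeq{}^tu_*H^\wedge$.
\item[(F3)] If $H_1,\dots,H_m$ are multi-conic, the morphism
\[
\theta:(H_1*\dots*H_m)^\wedge\longrightarrow
H_1^\wedge\otimes\dots\otimes H_m^\wedge
\]
is an isomorphism. Here $\theta$ is the restriction from the set
$\{\sum_i\langle v^i_k,\xi_k\rangle\le0\ \forall k\}$ to its closed subset
$\{\langle v^i_k,\xi_k\rangle\le0\ \forall i,k\}$.
\end{itemize}
For one summand see \cite[Propositions 3.7.13--3.7.15]{KS90} and, for
subanalytic sheaves, \cite[Propositions 3.2.9--3.2.11]{Pr13}. Fact (F3) is the
formula for external products, restricted to the diagonal of the dual bundles.
The general case follows by treating one summand at a time, with the others
included in the base. Being defined by restriction, $\theta$ is associative and
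compatible with the units $\CC_Z$ and $\CC_{E^*}$.

When the zero fiber of a deformation $D$ is such a bundle, we set
$\mu_DH=(\nu_DH)^\wedge$. All our identifications will come from the next lemma.

\begin{lem}\label{lem:roof}
Consider morphisms of deformations
\[
D\hookleftarrow W\xrightarrow{\ r\ }D'\qquad\text{over}\qquad
Y\xleftarrow{\ e\ }V\xrightarrow{\ \pi\ }Y',
\]
the left one as in Lemma \ref{lem:base} (iii) and the right one as in (ii).
Assume that $D_0=\bigoplus E_k$ is a bundle over $Z$ and $D'_0=\bigoplus E'_k$
a bundle over a closed submanifold $Z'\subset Z$. Assume that $W_0$ is a sum of
subbundles $W_k\subset E_k|_{Z'}$ and $r_0$ a sum of linear surjections
$W_k\to E'_k$. Let
\[
D_0^*\xleftarrow{\ j\ }(\ker r_0)^\perp\xrightarrow{\ \omega\ }D_0'^{\,*}
\]
be the inclusion and the map sending a covector to the form it induces on
$W_0/\ker r_0$. If $\nu_{D'}H$ is multi-conic, then
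\[
\mu_D(e_*\pi^!H)\simeq j_*\omega^{-1}\mu_{D'}H.
\]
\end{lem}

\begin{proof}
Let $u:W_0\to D_0|_{Z'}$ be the inclusion. By Lemma \ref{lem:base},
$\nu_D(e_*\pi^!H)$ is $u_*r_0^!\nu_{D'}H$, extended by zero from $Z'$ to $Z$. By
(F1) and (F2) its transform is the extension by zero of
${}^tu^{-1}\,{}^tr_{0*}\,\mu_{D'}H$. The inverse image under ${}^tu$ of the
image of ${}^tr_0$ is $(\ker r_0)^\perp$, so base change gives the result.
\end{proof}

\subsection{Families of forest type}

Fix a partial order $\preceq$ of forest type on $\Lambda=\{1,\dots,\ell\}$,
meaning that each set $\{j\mid j\preceq k\}$ is totally ordered. Put
\[
\lambda_k=\lambda_k(t)=\prod_{j\preceq k}t_j .
\]
For $k\prec i$, the quotient $\lambda_i/\lambda_k$ is a monomial divisible by
$t_i$.

A family $\chi=\{M_1,\dots,M_\ell\}$ of closed submanifolds of $X$ has
\emph{type} $(\Lambda,\preceq)$ if it satisfies the conditions H1--H3 of
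\cite{HP13} and $M_k\subset M_i\Leftrightarrow k\preceq i$. We need only the
following description, taken from \cite[\S 1]{HPY}. Near a point of
$M=\bigcap M_k$ there are blocks of coordinates
$(x^{(0)},x^{(1)},\dots,x^{(\ell)})$ in which
\[
M_k=\{x^{(i)}=0\ \ (i\succeq k)\},\qquad
\iota(M_k):=\bigcap_{i\succ k}M_i=\{x^{(i)}=0\ \ (i\succ k)\}.
\]
An empty intersection is $X$. The multi-normal deformation $\widetilde X_\chi$
has corresponding coordinates $(z,t)$ with
\begin{equation}\label{eq:pchi}
p(z,t)=(z^{(0)},\lambda_1z^{(1)},\dots,\lambda_\ell z^{(\ell)}).
\end{equation}
Its zero fiber is $S_\chi=\bigoplus_kT_{M_k}\iota(M_k)|_M$. By definition,
$\nu_\chi$ and $\mu_\chi$ are the functors $\nu_D$ and $\mu_D$ for
$D=\widetilde X_\chi$. The values of $\nu_\chi$ are multi-conic (\cite{HP13},
\cite{HPY}).

\section{The functor $\muhom_\hc$}\label{sec:muhom}

\subsection{The tangent groupoid}

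Let $S=S_1\times\dots\times S_\ell$ be a product of connected manifolds of
positive dimension. The normal deformation of $S_k\times S_k$ along the diagonal
is the tangent groupoid of $S_k$. Pull it back by
$\lambda_k:\RR^\ell\to\RR$, and let $\TT S$ be the fiber product over
$\RR^\ell$ of these $\ell$ groupoids. It is a deformation of $S\times S$ with
zero fiber $TS=\prod TS_k$. Charts of the $S_k$ give coordinates $(x,v,t)$ along
the zero fiber in which
\[
p=(p_1,p_2):(x,v,t)\mapsto(x,\,x-\lambda v),\qquad(\lambda v)_k=\lambda_kv_k .
\]
Comparing with \eqref{eq:pchi}, we see that near its zero fiber $\TT S$ is the
multi-normal deformation of $S\times S$ along the submanifolds
\begin{equation}\label{eq:family}
\{(x,y)\mid x_j=y_j\ \ (j\succeq k)\},\qquad k\in\Lambda .
\end{equation}
We write $\nu_S$ and $\mu_S$ for its specialization and microlocalization. In
particular the values of $\nu_S$ are multi-conic.

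The pairs $(\gamma,\gamma')$ with $t(\gamma)=t(\gamma')$ and
$p_2(\gamma)=p_1(\gamma')$ form a deformation $\TT^{(2)}$ of $S^3$. In its
coordinates $(x,v,w,t)$, the two projections and the multiplication are
\[
a=(x,v,t),\qquad b=(x-\lambda v,w,t),\qquad m=(x,v+w,t).
\]
They are morphisms over the projections $q_{12},q_{23},q_{13}:S^3\to S^2$, and
$m$ is a submersion. At $t=0$ they are the two projections and the sum on
$TS\oplus TS$.

For kernels $A,B\in D^b(S\times S)$ we set as usual
$A\circ B=Rq_{13!}(q_{12}^{-1}A\otimes q_{23}^{-1}B)$.

\begin{prop}\label{prop:product}
There are natural morphisms
\[
\mu_SA\otimes\mu_SB\longrightarrow\mu_S(A\circ B),\qquad
\CC_{T^*S}\longrightarrow\mu_S\CC_{\Delta_S},
\]
which satisfy the associativity and unit laws. In other words, $\mu_S$ is a lax
monoidal functor.
\end{prop}

\begin{proof}
Over $\Omega$, the complex $a^{-1}\Psi A\otimes b^{-1}\Psi B$ on $\TT^{(2)}$ is
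the inverse image of $q_{12}^{-1}A\otimes q_{23}^{-1}B$. By Lemma
\ref{lem:base} (i) and (ii), the adjunction morphism
$q_{12}^{-1}A\otimes q_{23}^{-1}B\to q_{13}^!(A\circ B)$ therefore extends
uniquely to
\begin{equation}\label{eq:extend}
a^{-1}\Psi A\otimes b^{-1}\Psi B\longrightarrow
\Psi q_{13}^!(A\circ B)\simeq m^!\Psi(A\circ B).
\end{equation}
Restrict to $t=0$ and use the adjunction $(Rm_{0!},m_0^!)$. We get
$\nu_SA*\nu_SB\to\nu_S(A\circ B)$. By (F3), its Fourier--Sato transform is the
required product.

For three kernels, the two ways of iterating \eqref{eq:extend} give two
morphisms with target $\Psi q_{14}^!(A\circ B\circ C)$ on the space of
composable triples, which is a deformation of $S^4$. Over $\Omega$ both are the
inverse image of the adjunction morphism
\[
q_{12}^{-1}A\otimes q_{23}^{-1}B\otimes q_{34}^{-1}C\to
q_{14}^!(A\circ B\circ C).
\]
They are equal by Lemma \ref{lem:base} (i).

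Next let $U=\{v=0\}\subset\TT S$ be the space of units. The identification of
$\CC_U$ with $p^{-1}\CC_{\Delta_S}$ over $\Omega$ extends to
$\CC_U\to\Psi\CC_{\Delta_S}$. Multiplication by this morphism, on either side,
is an endomorphism of $\Psi B$. It is the identity over $\Omega$, hence the
identity. These laws pass to $t=0$ by base change, and then to $\mu_S$ by (F3).
\end{proof}

\subsection{Comparison with multi-microlocalization}

For $F,G\in D^b(S)$ with $F$ being $\RR$-constructible, put
\[
\HH_S(F,G)=\rh(p_2^{-1}F,\,p_1^!G)\in D^b(S\times S).
\]
Now take $S=X^\ell$, and let $\delta:X\to X^\ell$ be the diagonal embedding. The
family \eqref{eq:family} is then the universal family $\hc$ of \cite{HP}. Let
$S^*_{\hc,X}=T^*X\times_X\dots\times_XT^*X$ be the restriction of $T^*X^\ell$ to
$\delta(X)$. The definition in \cite{HP} reads as follows.

\begin{df}
$\displaystyle\muhom_\hc(F_1,\dots,F_\ell;G)=
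\big(\mu_{X^\ell}\,\HH_{X^\ell}(F_1\boxtimes\dots\boxtimes F_\ell,\,\delta_*G)
\big)\big|_{S^*_{\hc,X}}.$
\end{df}

\begin{teo}\label{thm:comparison}
Let $\chi=\{M_1,\dots,M_\ell\}$ have type $(\Lambda,\preceq)$, and let
\[
S^*_{\hc,X}\xleftarrow{\ i\ }T^*_{M_1}X\times_X\dots\times_XT^*_{M_\ell}X
\xrightarrow{\ \omega\ }S^*_\chi
\]
be the inclusion and the natural surjection. For every $G\in D^b(X)$,
\[
\muhom_\hc(\CC_{M_1},\dots,\CC_{M_\ell};G)\simeq i_*\omega^{-1}\mu_\chi G .
\]
\end{teo}

\begin{proof}
Let $V=X\times M_1\times\dots\times M_\ell$. Denote by
$e:V\to X^\ell\times X^\ell$ the embedding, with $\delta$ on the first factor,
and by $\pi:V\to X$ the projection. Then
\[
\HH_{X^\ell}(\CC_{M_1}\boxtimes\dots\boxtimes\CC_{M_\ell},\delta_*G)
\simeq e_*\pi^!G.
\]
Let $W$ be the closure of $p^{-1}(V)\cap\{t_1\cdots t_\ell\ne0\}$ in
$\TT X^\ell$. Its points with $t=0$ lie over $\delta(M)$. Near such a point, use
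the coordinates adapted to $\chi$ in every factor. For $t_1\cdots t_\ell\neq0$
the equations of $W$ are
\[
x_1=\dots=x_\ell=:x,\qquad x^{(i)}=\lambda_kv_k^{(i)}\quad(k\preceq i).
\]
Setting $z^{(0)}=x^{(0)}$ and $z^{(i)}=v_i^{(i)}$, we rewrite them as
\[
x_1=\dots=x_\ell=(z^{(0)},\lambda_1z^{(1)},\dots,\lambda_\ell z^{(\ell)}),
\qquad v_k^{(i)}=\frac{\lambda_i}{\lambda_k}\,z^{(i)}\quad(k\prec i).
\]
These equations make sense for all $t$. They define a graph over the free
coordinates $z$, $t$ and the remaining $v_k^{(i)}$, so this graph is $W$.

Hence $W$ is a submanifold near its zero fiber, and $(z,t)$ is a submersion
$r:W\to\widetilde X_\chi$. By \eqref{eq:pchi} it equals $\pi\times\id$ on the
dense set $t_1\cdots t_\ell\ne0$, so it does not depend on the chart. At $t=0$
the equations become $x\in M$ and $v_k^{(i)}=0$ for $i\succ k$. Thus
\[
W_0=\bigoplus_kT\iota(M_k)|_M,\qquad\ker r_0=\bigoplus_kTM_k|_M,
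\]
and $r_0$ is the quotient map. Lemma \ref{lem:roof} gives the theorem.
\end{proof}

\section{Multi-microlocal operators}\label{sec:op}

Let $X$ be a complex manifold of dimension $n$. Let $\varpi_k:X\to S_k$
$(k\in\Lambda)$ be holomorphic submersions, at least one of which is the
identity of $X$. Then
\[
\varpi=(\varpi_1,\dots,\varpi_\ell):X\longrightarrow
S=S_1\times\dots\times S_\ell
\]
is a closed embedding. This includes the setting of \cite{HP}. There
$\varpi_k=\id$ outside a stable subset $\Theta\subset\Lambda$, and a stable
subset contains no minimal element. (Conditions H1 and H3 make $X$ connected and
$\dim S_k$ positive, and we replace $S_k$ by the component containing
$\varpi_k(X)$.)

Set $\Delta^{\varpi_k}=(\varpi_k\times\varpi_k)^{-1}(\Delta_{S_k})\subset X^2$,
and let $\hc_2$ be the universal family of $X^2$. We have closed embeddings
\[
T^*S\xleftarrow{\ \kappa\ }X\times_ST^*S\xrightarrow{\ \epsilon\ }
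S^*_{\hc,X}\xrightarrow{\ i_{21}\ }S^*_{\hc_2,X^2}.
\]
Here $\epsilon$ is given by the transposes of the $d\varpi_k$, and
$i_{21}(x;(\zeta_k))=(x,x;(\zeta_k,-\zeta_k))$. Put
\[
\Phi=\epsilon_*\kappa^{-1}\mu_S:D^b(S\times S)\longrightarrow D^b(S^*_{\hc,X}).
\]
As in \cite{HP}, we consider complexes $F_1,\dots,F_\ell$ on $X$ such that
\begin{itemize}
\item[$(\dagger)$] $F_k\simeq\varpi_k^{-1}\tilde F_k$ for some
$\tilde F_k\in D^b_{\RR\text{-}c}(\CC_{S_k})$.
\end{itemize}
We write $\tilde F=\tilde F_1\boxtimes\dots\boxtimes\tilde F_\ell$.

\begin{prop}\label{prop:ident}
For $G\in D^b(X)$ and $K\in D^b(X^2)$ there are natural isomorphisms
\begin{align}
\muhom_\hc(F_1,\dots,F_\ell;G)&\simeq\Phi\big(\HH_S(\tilde F,\varpi_*G)\big),
\label{eq:module}\\
\muhom_{\hc_2}(\CC_{\Delta^{\varpi_1}},\dots,\CC_{\Delta^{\varpi_\ell}};K)
&\simeq i_{21*}\Phi\big((\varpi\times\varpi)_*K\big).\label{eq:ring}
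\end{align}
\end{prop}

\begin{proof}
Let $h=\varpi_1\times\dots\times\varpi_\ell:X^\ell\to S$. Let
$B=\rh(q_2^{-1}\tilde F,q_1^!G)$ on $X\times S$, where $q_1,q_2$ are the
projections. Then
\[
\HH_{X^\ell}(h^{-1}\tilde F,\delta_*G)\simeq(\delta\times\id)_*(\id\times h)^!B,
\qquad
\HH_S(\tilde F,\varpi_*G)\simeq(\varpi\times\id)_*B .
\]
Consider
\[
W=p_1^{-1}(\delta X)\subset\TT X^\ell,\qquad
D'=p_1^{-1}(\varpi X)\subset\TT S.
\]
They are deformations of $X\times X^\ell$ and $X\times S$. By Lemma
\ref{lem:base} (iii), $\nu_{D'}B$ is the restriction of
$\nu_S\HH_S(\tilde F,\varpi_*G)$ over $\varpi(X)$. So it is multi-conic, and by
(F1) its transform is $\kappa^{-1}\mu_S\HH_S(\tilde F,\varpi_*G)$.

The map $h$ induces a morphism $r:W\to D'$. In the $k$-th factor choose charts
in which $\varpi_k$ is a linear projection. Then
$r(x,v,t)=(x,(\varpi_kv_k)_k,t)$. Thus $r$ is a submersion,
$\ker r_0=\bigoplus\ker d\varpi_k$, and $(\ker r_0)^\perp$ is the image of
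$\epsilon$. Lemma \ref{lem:roof} gives \eqref{eq:module}.

For \eqref{eq:ring}, put $L=(\varpi\times\varpi)_*K$. Apply \eqref{eq:module} to
$X^2$, the maps $\varpi_k\times\varpi_k$ and the sheaves $\CC_{\Delta_{S_k}}$.
With the evident notation, the left side of \eqref{eq:ring} becomes
$\epsilon_{2*}\kappa_2^{-1}\mu_{S^2}\HH_{S^2}(\CC_{\Delta_S},L)$. Moreover
$\HH_{S^2}(\CC_{\Delta_S},L)\simeq e_*\pi^!L$, where $e$ is the inclusion of
$S^2\times\Delta_S$ and $\pi$ is its projection to $S^2$.

In $\TT(S^2)=\TT S\times_{\RR^\ell}\TT S$, the pairs $(\gamma,\gamma')$ with
$p_2(\gamma)=p_2(\gamma')$ form a deformation of $S^2\times\Delta_S$, with
coordinates $(x,v,v',t)$. The division map
\[
(\gamma,\gamma')\mapsto\gamma\gamma'^{-1}=(x,v-v',t)\in\TT S
\]
is a submersion over $\pi$. At $t=0$ its kernel is $\{v=v'\}$. So Lemma
\ref{lem:roof} gives
\[
\mu_{S^2}\HH_{S^2}(\CC_{\Delta_S},L)\simeq j_*\mu_SL,\qquad
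j(x;\xi)=(x,x;\xi,-\xi).
\]
Since $(\varpi\times\varpi)^{-1}(\Delta_S)=\Delta_X$, base change yields
$\epsilon_{2*}\kappa_2^{-1}j_*\simeq i_{21*}\epsilon_*\kappa^{-1}$. This proves
\eqref{eq:ring}.
\end{proof}

\begin{es}
Let $\ell=2$, with $1$ and $2$ incomparable and $\varpi_1=\varpi_2=\id$. Then
$S=X\times X$. Over the support $\varpi(X)\times\varpi(X)$ of $L$ we have
$t_1v_1=t_2v_2$, and these equations define a singular subset of $\TT S$. By
composing kernels on $S$ rather than on $X$, we never have to work on this set.
\end{es}

From now on we take
\[
(K,G)=(\OO^{(0,n)}_{X^2}[n],\ \OO_X)\qquad\text{or}\qquad
(K,G)=(\OO^{t\,(0,n)}_{X^2}[n],\ \OO^t_X),
\]
in the classical and the subanalytic setting respectively. The only analytic
input, as in \cite{HP}, is integration of holomorphic kernels. The wedge product
and fiber integration of Dolbeault forms, together with the class of the
diagonal, give morphisms
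\begin{equation}\label{eq:int}
K\circ K\to K,\qquad K\circ G\to G,\qquad\CC_{\Delta_X}\to K,
\end{equation}
where $K\circ G=Rp_{1!}(K\otimes p_2^{-1}G)$. See \cite[\S\S 11.1, 11.4]{KS90},
and \cite[\S 7.4]{KS01}, \cite{Gu08} for the tempered case. By the theorems of
Fubini and Cauchy, they make $K$ a ring and $G$ a module for the composition of
kernels. Set
\[
\EE=\muhom_{\hc_2}(\CC_{\Delta^{\varpi_1}},\dots,\CC_{\Delta^{\varpi_\ell}};K).
\]
By \eqref{eq:ring} we may regard $\EE$ as a complex on $S^*_{\hc,X}$.

\begin{teo}\label{thm:action}
Let $F_1,\dots,F_\ell$ satisfy $(\dagger)$. In both settings there are canonical
morphisms
\[
\EE\otimes\muhom_\hc(F_1,\dots,F_\ell;G)\longrightarrow
\muhom_\hc(F_1,\dots,F_\ell;G),\qquad\EE\otimes\EE\longrightarrow\EE .
\]
They make $\EE$ an associative unital ring in $D^b(S^*_{\hc,X})$, and
$\muhom_\hc(F_1,\dots,F_\ell;G)$ a unital module over it.
\end{teo}

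\begin{proof}
Put $L=(\varpi\times\varpi)_*K$ and $\HH=\HH_S(\tilde F,\varpi_*G)$. Since
$\varpi$ is a closed embedding,
\[
L\circ L\simeq(\varpi\times\varpi)_*(K\circ K),\qquad
L\circ\varpi_*G\simeq\varpi_*(K\circ G).
\]
Hence \eqref{eq:int} makes $L$ a ring and $\varpi_*G$ a module. The unit is
$\CC_{\Delta_S}\to(\varpi\times\varpi)_*\CC_{\Delta_X}\to L$.

The functor $\HH_S(\tilde F,\cdot)$ is right adjoint to
$A\mapsto A\circ\tilde F$. So the composite
\[
L\circ\HH\circ\tilde F\longrightarrow L\circ\varpi_*G\longrightarrow\varpi_*G
\]
defines a morphism $L\circ\HH\to\HH$. By the same adjunction it inherits the
associativity and unit laws from the action on $\varpi_*G$.

The functors $\kappa^{-1}$ and $\epsilon_*$ commute with tensor products. By
Proposition \ref{prop:product}, $\Phi$ is therefore lax monoidal, and
\[
\Phi L\otimes\Phi L\to\Phi(L\circ L)\to\Phi L,\qquad
\Phi L\otimes\Phi\HH\to\Phi(L\circ\HH)\to\Phi\HH
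\]
make $\Phi L$ a ring and $\Phi\HH$ a module. By Proposition \ref{prop:ident},
these two objects are $\EE$ and $\muhom_\hc(F_1,\dots,F_\ell;G)$.
\end{proof}

\begin{oss}
The construction is visibly functorial in the $\tilde F_k$. In fact the action
depends only on the $F_k$. To see this, let $F=F_1\boxtimes\dots\boxtimes F_\ell$
and $H=\rh(q_2^{-1}F,q_1^!G)$ on $X\times X^\ell$, and put
$H'=(\varpi\times\id)_*H$. The fiber product $D''$ of $p_2:\TT S\to S$ and $h$
is a deformation of $S\times X^\ell$ on which $\TT S$ acts. So \eqref{eq:extend}
defines an action of $\Psi L$ on $\Psi H'$. With $r:W\to D'$ as in the proof of
\eqref{eq:module}, the map $g=(r,p_2):W\to D''$ and Lemma \ref{lem:base} (i)
give a morphism $g^{-1}\Psi H'\to\Psi H$. Neither construction involves
$\tilde F$.

Once $\tilde F$ is chosen, Lemma \ref{lem:base} identifies $\Psi H'$ and
$\Psi H$ with the inverse images of $\Psi\HH[d]$, where $d$ is the real fiber
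dimension of $h$. The action becomes the inverse image of the action on
$\Psi\HH$, and the morphism becomes the identity. Both claims hold over
$\Omega$, hence everywhere by Lemma \ref{lem:base} (i). Restricting to $t=0$ and
using (F2), we obtain an isomorphism of modules
\[
\muhom_\hc(F_1,\dots,F_\ell;G)\simeq
\epsilon_*\big((\mu_{D''}H')|_{X\times_ST^*S}\big)[-d].
\]
This isomorphism and the action on its right side are defined from $F$ alone.
\end{oss}

The sheaves of multi-microlocal operators of \cite{HP} are
$\mathscr{E}^{\varpi,\RR}_\hc=H^0\EE$ in the classical setting and
$\mathscr{E}^{\varpi,f,\RR}_\hc=H^0\rho^{-1}\EE$ in the tempered one. Here
$\rho$ is the natural morphism to the subanalytic site. The functor $\rho^{-1}$
is exact and commutes with $\otimes$. Hence Theorems \ref{thm:comparison} and
\ref{thm:action} give the action on multi-microfunctions.

\begin{cor}
$\mathscr{E}^{\varpi,\RR}_\hc$ and $\mathscr{E}^{\varpi,f,\RR}_\hc$ are sheaves
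of associative rings with unit. Let $\chi$ have type $(\Lambda,\preceq)$, and
assume that the sheaves $\CC_{M_k}$ satisfy $(\dagger)$. Then for every $j$ the
sheaves
\[
i_*\omega^{-1}H^j(\mu_\chi\OO_X)\qquad\text{and}\qquad
i_*\omega^{-1}H^j(\rho^{-1}\mu_\chi\OO^t_X)
\]
are modules over $\mathscr{E}^{\varpi,\RR}_\hc$ and
$\mathscr{E}^{\varpi,f,\RR}_\hc$ respectively.
\end{cor}

\begin{oss}
Theorem \ref{thm:action}, like \cite[Theorem 3.8]{HP}, concerns the complex
$\EE$. To let the sheaf $H^0\EE$ act on a complex, and not only on its
cohomology, one also needs the vanishing of $H^j\EE$ for $j<0$. This is a
separate analytic question, which we do not treat.
\end{oss}

\end{document}
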